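\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hf}{H_{\mathrm{fin}}}
\newcommand{\num}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Noetherian PI Hopf algebras are finite over their ad-finite parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelaki and Letzter showed that a noetherian Hopf algebra with a polynomial identity need not be finite over a normal commutative Hopf subalgebra. We find a substitute that is both necessary and sufficient. A noetherian Hopf algebra over any field is PI if and only if it is a finite module over its ad-finite part and the adjoint action on that part factors through a finite dimensional algebra. Consequently, every noetherian PI Hopf algebra is finite over a homomorphic image of a coquasitriangular Hopf algebra. An example shows that ``homomorphic image'' cannot be omitted.
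\end{abstract}

\maketitle

\section{Introduction}

The classical examples of Hopf algebras satisfying a polynomial identity (PI) are all nearly commutative for a visible reason. Brown therefore asked whether every affine noetherian PI Hopf algebra is a finite module over a normal commutative Hopf subalgebra \cite[Question B]{Br98}. Gelaki and Letzter \cite{GL} gave a counterexample, and Brown then posed the question for normal coideal subalgebras \cite[Question D]{Br07}. Behind both questions is the problem of saying, in terms of the Hopf structure, why a Hopf algebra is PI. For a group algebra $kG$ the answer is due to Isaacs, Passman and Smith (see \cite[Chapter 5]{Pa} and \cite{Sm}). Its central point is that the elements with finitely many conjugates form a subgroup of finite index. The Hopf algebraic version of this subgroup is the \emph{ad-finite part} $\Hf$, the sum of the finite dimensional submodules of the adjoint representation \cite{JL,KLNY}. Methods based on it have been developed for enveloping algebras \cite{BP} and for classes of pointed Hopf algebras \cite{BW}.

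In this note we solve the problem for all noetherian Hopf algebras, with no hypothesis on the coalgebra or the field. We prove in (3.1) that such a Hopf algebra $H$ is PI exactly when it is a finite $\Hf$-module and the adjoint action on $\Hf$ factors through a finite dimensional algebra. In that case $H$ is a Galois extension of the normal coideal subalgebra $\Hf$ by a finite dimensional quotient Hopf algebra. Moreover, there are finitely many linear maps $\varphi_j$ and $\psi_j$ such that
\[
ha=\sum_{j=1}^m\varphi_j(a)\psi_j(h)\qquad(h\in H,\ a\in\Hf).
\]
So the extension sought by Brown always exists, once commutativity is relaxed to a commutation rule of finite rank. Finiteness over $\Hf$ also holds for every semiprime PI Hopf algebra, noetherian or not.

The main difficulty comes from the nilpotent radical, since central elements of prime factors need not lift. We use duality to place a twisted copy of a prime factor inside $H$, and then remove the twist by a semistability argument.

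\section{Preparatory Results}

Throughout, $k$ is an arbitrary field and $H$ is a Hopf algebra over $k$. We write $\Delta(h)=h_1\otimes h_2$, omitting the summation sign. ``Noetherian'' means left and right noetherian. Our references for rings and for Hopf algebras are \cite{MR} and \cite{Mo}.

\num{2.1} (i) A vector in an $H$-module is \emph{finite} if it generates a submodule of finite dimension over $k$. A module is \emph{bounded} if its annihilator has finite codimension in $H$. Every $H$-bimodule is a left module under $(\ad h)(a)=h_1aS(h_2)$, and
\[
ha=(\ad h_1)(a)\,h_2. \tag{1}
\]
We let $\Hf$ be the set of finite vectors for the adjoint action of $H$ on itself.

(ii) It is known that $\Hf$ is a left coideal subalgebra (see \cite{KLNY}); we recall why. It is a subalgebra because $(\ad h)(ab)=(\ad h_1)(a)(\ad h_2)(b)$. Also,
\[
a_1\otimes(\ad h)(a_2)=(S(h_1)\otimes1)\,\Delta\big((\ad h_2)(a)\big)\,(h_3\otimes1).
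\]
Hence the left coideal generated by a finite dimensional ad-submodule is again a finite dimensional ad-submodule. Thus $\Delta(\Hf)\subseteq H\otimes\Hf$, and $\Hf$ is a union of finite dimensional Yetter--Drinfeld submodules of $(H,\ad,\Delta)$.

(iii) If $B$ is a nonzero left coideal of $H$, then $HB=H$. Indeed, some $b\in B$ has $\epsilon(b)=1$, and $1=S(b_1)b_2$.

\num{2.2 Lemma} \emph{Suppose that $W\Hf$ contains a nonzero left ideal of $H$, for some finite dimensional subspace $W$. Then $H=C\Hf=\Hf C$ for a finite dimensional subcoalgebra $C$.}

\begin{proof}
Let $C$ be a finite dimensional subcoalgebra containing $W$. Then $L:=C\Hf$ is a left coideal, and $Hy\subseteq L$ for some $y\ne0$. For all $h\in H$,
\[
y_1\otimes hy_2=(S(h_1)\otimes1)\Delta(h_2y)\in H\otimes L .
\]
So $L$ contains $HB$, where $B$ is the left coideal generated by $y$. By (2.1iii), $L=H$. Finally, $C\Hf\subseteq\Hf C$ by (1).
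\end{proof}

\num{2.3} We need three facts from PI theory.

(i) If $R$ is a prime PI algebra with center $Z$, and $F$ is the fraction field of $Z$, then $Q=R\otimes_ZF$ is a finite dimensional central simple $F$-algebra \cite[13.6.5]{MR}.

(ii) If $R\neq0$ is a semiprime PI algebra with center $Z$, then
\[
cR\subseteq e_1Z+\dots+e_NZ
\]
for some $0\ne c\in Z$ and $e_i\in R$. To see this, let $n$ be the largest PI degree of a prime factor of $R$, and put $N=n^2$. Take Razmyslov's multilinear central polynomial $g(x_1,\dots,x_N;\mathbf y)$ for $n\times n$ matrices, which is alternating in the $x_i$ \cite[\S13.5]{MR}. Its values on $R$ are central, and some value $c=g(e_1,\dots,e_N;\mathbf b)$ is nonzero. Then
\[
cr=\sum_i g(e_1,\dots,e_{i-1},r,e_{i+1},\dots,e_N;\mathbf b)\,e_i\qquad(r\in R).
\]
Indeed, the difference of the two sides is alternating in $N+1$ arguments, and so vanishes in every prime factor.

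(iii) Let $H$ be noetherian and PI, and let $M\neq0$ be an $H$-bimodule. Choose $P$ maximal among the left annihilators of nonzero subbimodules of $M$. Then $P$ is prime. Each nonzero central element of $H/P$ acts injectively on $\{m\in M:Pm=0\}$, because its kernel is a subbimodule with a larger annihilator. The same holds on the right.

\num{2.4} Let $H$ be noetherian and PI. We will use the following results.

(i) $H$ is affine \cite[Corollary 0.3]{HTWZ}, and $S$ is bijective \cite[Theorem 6.1]{Sc}.

(ii) $H$ is AS-Gorenstein \cite{WZ}. In particular, there is an integer $d$ such that $\Ext^p_H(k,H)=0$ for $p\ne d$.

(iii) Put $H^e=H\otimes H^{\mathrm{op}}$. The bimodule $U:=\Ext^d_{H^e}(H,H\otimes H)$ is isomorphic to $H$ with one action twisted by the automorphism $h\mapsto\chi(h_1)S^2(h_2)$, for some character $\chi$ of $H$ \cite[Theorem 0.3 and \S4]{BZ}.

(iv) $H$ is left and right flat over each of its right coideal subalgebras; see \cite{Sk} and \cite[Corollary 3.3]{HTWZ}. Applying this to $H^{\mathrm{cop}}$ gives the same for left coideal subalgebras.

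\medskip
The next lemma produces an element that behaves like the integral of a finite dimensional Hopf algebra. The first half of its proof is the argument behind the rigid traces of Yekutieli and Zhang \cite[\S3]{YZ}.

\num{2.5 Lemma} \emph{Let $H$ be noetherian and PI. There exist $0\ne w\in H$, a character $\chi$, and $\theta\in\{S^2,S^{-2}\}$ such that the right annihilator of $w$ is a prime ideal and}
\[
hw=w\sigma(h)\quad(h\in H),\qquad\text{\emph{where} }\ \sigma(h)=\chi(h_1)\theta(h_2).
\]

\begin{proof}
Let $N$ be a left $H$-module. Regard $N\otimes H$ as a bimodule, with left action on $N$ and right action on $H$. Since $S$ is bijective, this bimodule is free under the adjoint action. Since $H$ is noetherian, $\Ext^p_H(k,-)$ commutes with direct sums. So by (2.4ii),
\[
\Ext^p_{H^e}(H,N\otimes H)\cong\Ext^p_H\big(k,(N\otimes H)_{\ad}\big)=0\qquad(p\ne d).
\]
For $p=d$ we therefore have an exact functor of $N$ commuting with direct sums. By the Eilenberg--Watts theorem, it is $U\otimes_HN$.

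Now let $B$ be an $H$-bimodule that is finitely generated on each side. Then $\Ext^q_H(B,H\otimes H)=\Ext^q_H(B,H)\otimes H$, and the spectral sequence
\[
\Ext^p_{H^e}\big(H,\Ext^q_H(B,H\otimes H)\big)\Longrightarrow\Ext^{p+q}_{H^e}(B,H\otimes H)
\]
is concentrated in the column $p=d$. The same reasoning applies with left and right exchanged. We obtain bimodule isomorphisms, natural in $B$,
\[
U\otimes_H\Hom_H({}_HB,H)\cong\Ext^d_{H^e}(B,H\otimes H)\cong\Hom_H(B_H,H)\otimes_HU. \tag{2}
\]

Choose $P$ maximal among the right annihilators of nonzero ideals of $H$, and take $B=R:=H/P$. Let $Z$, $F$ and $Q$ be as in (2.3i). The two Hom groups in (2) are
\[
T'=\{x\in H:Px=0\}\qquad\text{and}\qquad T=\{x\in H:xP=0\}\ne0 .
\]
By (2.4iii), $U$ is free on each side on an element $\omega$ with $h\omega=\omega\sigma(h)$. Here $\sigma$ is the automorphism in (2.4iii) or its inverse, and in both cases it has the form stated in the lemma. Define a bijection $\phi\colon T\to T'$ by letting $x\otimes\omega$ correspond to $\omega\otimes\phi(x)$ in (2). Then $\phi(hx)=\sigma(h)\phi(x)$. In particular, $\sigma^{-1}(P)T=0$.

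Let $z\in H$ be central modulo $P$. Multiplication by $z$ is a bimodule endomorphism of $B$. It induces left multiplication by $z$ on $T'$ and right multiplication by $z$ on $T$. By naturality, $\phi(xz)=z\phi(x)$, and so $xz=\sigma^{-1}(z)x$ for $x\in T$.

Thus $a*x*b=\sigma^{-1}(a)xb$ makes $T$ an $R$-bimodule on which the two actions of $Z$ agree. By (2.3iii), $T$ is $Z$-torsionfree. Hence $T\otimes_ZF$ is a nonzero module over the simple algebra $Q\otimes_FQ^{\mathrm{op}}$, and so is a direct sum of copies of $Q$. Clearing denominators, we find $0\ne w\in T$ with $a*w=w*a$ for all $a$. This says that $hw=w\sigma(h)$. The right annihilator of $w$ is that of the nonzero ideal $Hw$, and so equals $P$ by maximality.
\end{proof}

\num{2.6} (i) Assume that $S$ is bijective, and let $\theta$ be a Hopf algebra automorphism of $H$. Let $Q$ be a finite dimensional central simple algebra over a field $F\supseteq k$, and let $\pi\colon H\to Q$ be an algebra map with $F\pi(H)=Q$. Put $\pi_n=\pi\theta^n$. For $m,n\in\mathbb Z$, the \emph{$(m,n)$-action} of $H$ on $Q$ is
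\[
h\cdot q=\pi_m(h_1)\,q\,\pi_n(Sh_2).
\]
It is $F$-linear, so its finite vectors form an $F$-subspace $\Gamma(m,n)$. Replacing $h$ by $\theta(h)$ shows that this subspace depends only on $n-m$, and we also denote it by $\Gamma_{n-m}$. Multiplication is $H$-linear from the $(l,m)$- and $(m,n)$-actions to the $(l,n)$-action, so $\Gamma_i\Gamma_j\subseteq\Gamma_{i+j}$.

(ii) If $X\ne0$ is a submodule for the $(m,n)$-action, then $XQ=Q$. Indeed, $\pi_m(h)x=(h_1\cdot x)\pi_n(h_2)$, so $XQ$ is an ideal.

(iii) We will need the following theorem on matrix spaces (see \cite{IQS}). Let $V$ be a finite dimensional space over an algebraically closed field, and let $\Gamma$ be a subspace of $\operatorname{End}V$. If $\dim\Gamma Y\ge\dim Y$ for every subspace $Y\subseteq V$, then for some $r\geq1$ an $r\times r$ matrix with entries in $\Gamma$ acts bijectively on $V^r$.

\num{2.7 Lemma} \emph{In the setting of} (2.6i), \emph{if $\Gamma_1\ne0$ then $\Gamma_{-1}\ne0$.}

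\begin{proof}
Dimensions are over $F$ unless we say otherwise.

\emph{Step 1.} For an $F$-subspace $Y\subseteq Q^c$, put $\delta(Y)=\dim Y-\dim\Gamma_1Y$. We claim that $\delta(Y)\le0$ always.

We have $\delta(Y+Y')+\delta(Y\cap Y')\ge\delta(Y)+\delta(Y')$. So among the subspaces of $Q^c$ maximizing $\delta$ there is a largest one, $Y_c$. By uniqueness it is stable under $GL_c(F)$ and under right multiplication by units of $Q$. These groups span $M_c(F)$ and $Q$. Hence $Y_c=Y^c$ for a right ideal $Y$ of $Q$. Since $\delta(Y^c)=c\,\delta(Y)$, we have $Y=Y_1$.

Let $C$ be a subcoalgebra of $H$ with $\dim_kC=c<\infty$, and identify $Q^c$ with the convolution algebra $\Hom_k(C,Q)$. The restrictions of $\pi_0S$ and $\pi_1S$ are units of this algebra. Put
\[
Y'=(\pi_1S)*\Hom_k(C,Y).
\]
For $\gamma\in\Gamma(0,1)$, $f\in\Hom_k(C,Y)$ and $h\in C$,
\[
\gamma\,\pi_1(Sh_1)f(h_2)=\pi_0(Sh_1)\,(h_2\cdot\gamma)f(h_3).
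\]
Therefore $\Gamma_1Y'\subseteq(\pi_0S)*\Hom_k(C,\Gamma_1Y)$, and so $\delta(Y')\ge c\,\delta(Y)$. It follows that $Y'\subseteq Y_c=\Hom_k(C,Y)$. Taking $f=\epsilon(\,\cdot\,)y$ with $y\in Y$, we get $\pi_1(S(C))Y\subseteq Y$.

As $C$ is arbitrary, $Y$ is an ideal of $Q$, so $Y=0$ or $Y=Q$. In both cases $\delta(Y)=0$, by (2.6ii). The claim follows.

\emph{Step 2.} If $F'/F$ is a field extension of degree $c$, then $F'\otimes_FQ\cong Q^c$ as a left $Q$-module. So Step 1 shows that the hypothesis of (2.6iii) holds for $\Gamma_1$ acting on $Q$, after extending scalars to $\overline F$. The resulting matrix is defined over some such $F'$. Embedding $F'$ in $M_c(F)$, we obtain an invertible matrix $g\in M_r(Q)$, for some $r$, with all entries in $\Gamma_1$.

\emph{Step 3.} Since $g(\Gamma_n)^{\oplus r}\subseteq(\Gamma_{n+1})^{\oplus r}$, the numbers $\dim\Gamma_n$ are nondecreasing. They are bounded by $\dim Q$, and $1\in\Gamma_0$. Choose $n\ge0$ with $\dim\Gamma_n=\dim\Gamma_{n+1}$. Then $g^{-1}(\Gamma_{n+1})^{\oplus r}=(\Gamma_n)^{\oplus r}$. So the entries of $g^{-1}$ lie in
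\[
D:=\{x\in Q: x\,\Gamma(0,n+1)\subseteq\Gamma(1,n+1)\},
\]
and $D\ne0$.

For $x\in D$ and $y\in\Gamma(0,n+1)$, direct calculation gives
\[
(h\cdot x)\,y=h_1\cdot\big(x\,(Sh_2\cdot y)\big).
\]
Here the actions, from left to right, are of types $(1,0)$, $(1,n+1)$ and $(0,n+1)$. Thus $D$ is a submodule for the $(1,0)$-action.

Choose a nonzero submodule $X\subseteq\Gamma(0,n+1)$ of finite dimension over $k$. The same formula shows that left multiplication gives an $H$-linear map
\[
D\longrightarrow\Hom_k\big(X,\Gamma(1,n+1)\big)\cong\Gamma(1,n+1)\otimes X^*.
\]
It is injective by (2.6ii), and every vector of its target is finite. Therefore $0\ne D\subseteq\Gamma(1,0)=\Gamma_{-1}$.
\end{proof}

\section{The Theorem}

\num{3.1 Theorem} \emph{For a noetherian Hopf algebra $H$ over any field, the following are equivalent.}

(a) \emph{$H$ satisfies a polynomial identity.}

(b) \emph{$\Hf$ is bounded under the adjoint action, and $H$ is finitely generated as a left and as a right $\Hf$-module.}

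(c) \emph{$H=AW$ for a bounded ad-submodule $A$ and a finite dimensional subspace $W$.}

\emph{In} (c), \emph{if the annihilator of $A$ has codimension $m$, then every prime factor of $H$ has PI degree at most $\sqrt{m\dim W}$.}

\medskip
Clearly (b) implies (c). We prove that (a) implies (b) in (3.2) and (3.3), and the remaining assertions in (3.4).

\num{3.2} Assume (a). We first show that $\Hf$ is bounded.

By (2.3iii) and the ascending chain condition, there are ideals $0=I_0\subset\dots\subset I_s=H$ such that each $M_j=I_j/I_{j-1}$ is a left module over a prime factor $H/P_j$, torsionfree over the center $Z_j$ of that factor. Let $F_j$ be the fraction field of $Z_j$. Then $M_j$ embeds in the $H$-bimodule $F_j\otimes_{Z_j}M_j$, which is finite dimensional over $F_j$ by (2.3i).

The adjoint action on this bimodule is $F_j$-linear. Its finite vectors therefore form an $F_j$-subspace, which is spanned by one ad-submodule $X_j$ of finite dimension over $k$. So the annihilator $J_j$ of $X_j$ has finite codimension and kills every finite vector of $M_j$. Hence $J_1\cdots J_s$ kills $\Hf$. In a noetherian algebra, a product of ideals of finite codimension has finite codimension.

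\num{3.3} Still assuming (a), we show that $H$ is finite over $\Hf$. Take $w$, $\chi$, $\theta$ and $\sigma$ from (2.5), and let $P$ be the right annihilator of $w$. Put $R=H/P$, with $Z$, $F$ and $Q$ as in (2.3i). We use the notation of (2.6i) for the natural map $\pi\colon H\to Q$.

(i) We have $\Delta\sigma=(\sigma\otimes\theta)\Delta$. Applying $\Delta$ to $hw=w\sigma(h)$ therefore gives
\[
w_1\otimes hw_2=S(h_1)w_1\sigma(h_2)\otimes w_2\theta(h_3),
\]
and hence
\[
w_1\otimes h_1w_2\theta(Sh_2)=S(h_1)w_1\sigma(h_2)\otimes w_2 .
\]
So the finite dimensional left coideal $B$ generated by $w$ is stable under $b\mapsto h_1b\,\theta(Sh_2)$. By (2.1iii), $B\not\subseteq P$. Thus $0\ne\pi(B)\subseteq\Gamma_1$.

(ii) By (2.7), there is a nonzero $q\in\Gamma(1,0)$. Multiplying by an element of $Z$, we may assume that $q\in R$. The map $r\mapsto wr$ is a well defined injection of $R$ into $H$, and
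\[
(\ad h)(wr)=w\,\sigma(h_1)\,r\,S(h_2)=\chi(h_1)\,w\,(h_2\cdot r),
\]
where the dot denotes the $(1,0)$-action. Since $qZ\subseteq\Gamma(1,0)$, it follows that $wqZ\subseteq\Hf$.

(iii) Choose $c$ and $e_1,\dots,e_N$ for $R$ as in (2.3ii), and lift the $e_i$ to $H$. Then $y:=wqc$ is nonzero, and
\[
Hy=w\,(cR)\,q\subseteq\sum_iwe_iqZ=\sum_i\sigma^{-1}(e_i)\,wqZ\subseteq\sum_i\sigma^{-1}(e_i)\Hf .
\]
Now (2.2) completes the proof of (b).

\num{3.4} Assume (c), and let $e_1,\dots,e_m$ span $H$ modulo the annihilator of $A$. Let $R$ be a prime factor of $H$, let $Q$ be its Goldie quotient ring, and let $F$ be the center of $Q$. Suppose that $a_1,\dots,a_s\in A$ have $F$-linearly independent images in $Q$, and let $\mathbf a\in Q^s$ be the vector of these images. Put
\[
M=\sum_{j=1}^m(\ad e_j)(\mathbf a)\,Q\subseteq Q^s.
\]
Then $\mathbf a\in M$, and $M$ is a left $R$-submodule by (1).

A regular element of $R$ acts injectively on the left of $M$. It therefore acts bijectively, because $M_Q$ has finite length. So $M$ is a $Q$-subbimodule of $Q^s$. Now $Q$ is a simple $Q$-bimodule with endomorphism ring $F$, so every proper subbimodule of $Q^s$ satisfies a nontrivial linear equation with coefficients in $F$. Hence $M=Q^s$, and comparing lengths gives $s\le m$.

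Since $H=AW$, we conclude that $\dim_FFR\le m\dim W$. Thus $R$ is PI, of degree at most $\sqrt{m\dim W}$. The prime radical of $H$ is nilpotent and is a finite intersection of primes, so $H$ is PI. This proves (3.1). \qed

\num{3.5 Corollary} \emph{Let $H$ be a noetherian PI Hopf algebra. Put $A=\Hf$ and $A^+=A\cap\ker\epsilon$.}

(i) \emph{There are linear maps $\varphi_1,\dots,\varphi_m\colon A\to A$ and $\psi_1,\dots,\psi_m\colon H\to H$ such that $ha=\sum_j\varphi_j(a)\psi_j(h)$ for all $h\in H$ and $a\in A$.}

(ii) \emph{$\overline H=H/A^+H$ is a finite dimensional quotient Hopf algebra, and $A$ is the algebra of right $\overline H$-coinvariants. The extension $A\subseteq H$ is $\overline H$-Galois, and $H$ is a finitely generated projective $A$-module on each side.}

(iii) \emph{$H$ is finitely generated, on each side, over a Hopf subalgebra that is a homomorphic image of a coquasitriangular Hopf algebra.}

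\begin{proof}
(i) Let $e_1,\dots,e_m$ be a basis of $H$ modulo the annihilator of $A$, with coordinate functions $f_j\in H^*$. By (1), we may take $\varphi_j=\ad e_j$ and $\psi_j(h)=f_j(h_1)h_2$.

(ii) The coideal $A^+H$ is an ideal by (1), and it has finite codimension by (3.1). A finite dimensional quotient bialgebra of a Hopf algebra is a Hopf algebra \cite{Ni}. The map
\[
H\otimes_AH\to H\otimes\overline H,\qquad x\otimes y\mapsto xy_1\otimes\overline{y_2},
\]
has inverse $x\otimes\overline y\mapsto xS(y_1)\otimes y_2$. So the algebra $A'$ of coinvariants contains $A$, and $x\otimes1=1\otimes x$ in $H\otimes_AH$ for $x\in A'$. Note also that $A'$ is ad-stable.

Fix $x\in A'$. Let $C$ be a finite dimensional subcoalgebra containing the $e_j$, and let $x_1,\dots,x_n$ span $(\ad S^{-1}C)(x)\subseteq A'$. Put
\[
J=\{a\in A:x_ia\in A\text{ for all }i\}.
\]
The embedding $A/J\to(H/A)^n$, $a\mapsto(x_ia)_i$, becomes zero on applying $-\otimes_AH$. It remains injective by (2.4iv), so $JH=H$. For $a\in J$ and $h\in C$,
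\[
x\,(\ad h)(a)=(\ad h_2)\big((\ad S^{-1}h_1)(x)\,a\big)\in A .
\]
Since $(\ad C)(a)=(\ad H)(a)$, there are finite dimensional ad-submodules $V,V'\subseteq A$ with $VH=H$ and $xV\subseteq V'$. For $h\in H$ and $v\in V$,
\[
(\ad h)(x)\,v=(\ad h_1)\big(x\,(\ad Sh_2)(v)\big)\in V'.
\]
Thus $(\ad H)(x)$ embeds in $\Hom_k(V,V')$, and $x\in A$. So $A'=A$ and the extension is Galois. Projectivity follows from the theorem of Kreimer and Takeuchi \cite{KT}.

(iii) The finite dimensional Yetter--Drinfeld modules over $H$ form a rigid braided abelian category, with an exact faithful monoidal functor to vector spaces. By Tannaka reconstruction \cite[Chapter 9]{Ma}, they are the finite dimensional comodules of a coquasitriangular Hopf algebra $\widetilde K$. Forgetting the action gives a Hopf algebra map $\widetilde K\to H$. Its image contains the matrix coefficients of all these comodules, and so contains $A$ by (2.1ii). Now use (3.1).
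\end{proof}

For semiprime Hopf algebras, finiteness over $\Hf$ needs no chain condition.

\num{3.6 Proposition} \emph{Every semiprime PI Hopf algebra $H$ is finitely generated as a left and as a right $\Hf$-module.}

\begin{proof}
The center of $H$ lies in $\Hf$. Apply (2.3ii) to $H$, and then (2.2).
\end{proof}

\num{3.7 Remarks} (i) For $H=kG$, the algebra $\Hf$ is spanned by the subgroup of elements with finitely many conjugates. Condition (b) of (3.1) says that this subgroup and its centralizer both have finite index. Their intersection is then an abelian subgroup of finite index.

(ii) Neither half of (b) suffices alone. In characteristic zero, $H=U(\mathfrak{sl}_2)$ has $\Hf=H$. If $G=\mathbb Z^2\rtimes\mathbb Z$ is defined by a hyperbolic matrix, then $H=kG$ has $\Hf=k$. Both algebras are noetherian, and neither is PI.

(iii) Consider the Hopf algebra $\overline U$ of \cite[3.1]{GL}, in the notation used there. The Lie superalgebra $\mathrm{pl}(1,1)$ is an ad-submodule, and so is the span of $t$, $ut$, $vt$ and $(uv-vu)t$. Hence $\overline U$ equals its ad-finite part, and by (3.1) its entire adjoint representation factors through a finite dimensional algebra. (The element $(uv-vu)t$ is central with square $x^2$. So $\overline U$ is not prime, although the December 2001 version of \cite{GL} states that it is.)

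\section{An Example}

In view of (3.5iii), one might hope to repair Brown's original question by asking only for a coquasitriangular Hopf subalgebra, normal or not. We show that this too fails. In this section $k$ has characteristic zero.

\num{4.1} Let $H$ be the algebra generated by $y,u,v,t$, subject to
\begin{gather*}
yu-uy=u,\qquad yv-vy=-v,\qquad u^2=v^2=uv+vu=0,\\
t^2=1,\qquad ty=yt,\qquad tu=-ut,\qquad tv=-vt.
\end{gather*}
This is the algebra of \cite{GL} modulo its central generator $x$. We change the coproduct of $y$, setting
\begin{gather*}
\Delta(t)=t\otimes t,\qquad\Delta(u)=u\otimes1+t\otimes u,\qquad\Delta(v)=v\otimes1+t\otimes v,\\
\Delta(y)=y\otimes1+1\otimes y+ut\otimes v .
\end{gather*}
The term $ut\otimes v$ commutes with $\Delta(t)$, $\Delta(u)$ and $\Delta(v)$, so $\Delta$ respects the relations. Checking on generators shows that $H$ is a Hopf algebra, with $\epsilon(y)=\epsilon(u)=\epsilon(v)=0$ and
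\[
S(t)=t,\qquad S(u)=-tu,\qquad S(v)=-tv,\qquad S(y)=uv-y .
\]
Let $L$ be the Hopf subalgebra generated by $u$, $v$ and $t$. It has basis $u^av^bt^c$, with $a,b,c\in\{0,1\}$, and $H=\bigoplus_{i\geq0}y^iL$. So $H$ is finite over $k[y]$ on each side. It is therefore affine, noetherian and PI, of Gelfand--Kirillov dimension one.

\num{4.2 Proposition} \emph{The Hopf algebra $H$ of} (4.1) \emph{is not finitely generated, as a left or right module, over any coquasitriangular Hopf subalgebra.}

\begin{proof}
We first show that an infinite dimensional Hopf subalgebra $K$ equals $H$. Put $K_0=K\cap L$.

Let $f\in H^*$ be obtained by setting $u=v=0$ and $t=1$ and then differentiating at $y=0$. Then $\partial=(\mathrm{id}\otimes f)\Delta$ is the derivation with $\partial(y)=1$ and $\partial(L)=0$, and it preserves $K$. Hence
\[
J=\{l\in L: yl\in K+L\}
\]
is a nonzero right ideal of $K_0$. Applying $(\mathrm{id}\otimes g)\Delta$, for functionals $g$ vanishing on $yL$, shows that $J$ is also a right coideal. Therefore $1\in J$, and $y+l\in K$ for some $l\in L$. It follows that
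\[
ut\otimes v+\Delta(l)-l\otimes1-1\otimes l\in K_0\otimes K_0 .
\]
Let $\alpha$ be the coefficient of $uv$ in $l$. Take the coefficients of $ut$ and $vt$ in the first factor, and of $v$ and $u$ in the second. This shows that
\[
(1+\alpha)v,\quad\alpha u,\quad(1+\alpha)ut,\quad\alpha vt\ \in\ K_0+k(t-1).
\]
One of $\alpha$ and $1+\alpha$ is nonzero. A subcoalgebra containing $u+\beta(t-1)$ or $v+\beta(t-1)$, with $\beta\in k$, contains $t$. Hence $t,u,v\in K_0$, and $K=H$.

Now suppose that $r$ is a coquasitriangular structure on $H$. Thus $r(1,a)=r(a,1)=\epsilon(a)$,
\[
r(ab,c)=r(a,c_1)r(b,c_2),\qquad r(a,bc)=r(a_1,c)r(a_2,b),
\]
and
\[
r(a_1,b_1)a_2b_2=b_1a_1r(a_2,b_2). \tag{3}
\]
The maps $r(-,t)$ and $r(t,-)$ are characters with convolution square $\epsilon$. They therefore vanish on $u$, $v$ and $y$. In particular, $r(ut,v)=r(u,v)$. For $(a,b)=(y,v)$ and $(a,b)=(u,y)$, equation (3) reads
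\begin{align*}
r(y,v)+yv+r(u,v)v&=vy+r(y,v)t-r(v,v)u,\\
r(u,y)+uy+r(u,ut)v&=yu+r(u,y)t+r(u,v)u .
\end{align*}
The coefficient of $v$ in the first equation gives $r(u,v)=1$. The coefficient of $u$ in the second gives $r(u,v)=-1$. This is a contradiction.
\end{proof}

\num{4.3 Remark} Two questions remain open here. First, our proof that $H$ is finite over $\Hf$ requires $H$ to be noetherian or semiprime. Does the conclusion hold for every PI Hopf algebra, as it does for group algebras? Second, the algebra of (4.1) is not finite over its center. Is every affine Hopf algebra that is finite over its center also finite over a cotriangular Hopf subalgebra?

\end{document}
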